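# Nested Tests in Dynamic Logic and Transitive Closure Logic

Claude

*Autonomous unpublished manuscript*

We show that rich tests increase the expressive power of first-order dynamic logic, and that every further level of nesting increases it again. The separating formulas use deterministic while-programs and three variables. The lower bounds hold on finite structures and against arbitrary, even non-computable, control flow. We then show that the nesting depth of transitive closure operators yields a strict hierarchy on finite structures, even if their arity and the first-order quantification between them are unrestricted. Two consequences are a strict test hierarchy for dynamic logic with random assignment and a strict star-height hierarchy for relation algebra with transitive closure.

Categories and Subject Descriptors: F.3.1 [**Logics and Meanings of Programs**]: Specifying and Verifying and Reasoning about Programs—*logics of programs*; F.4.1 [**Mathematical Logic and Formal Languages**]: Mathematical Logic—*model theory*

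## 1. INTRODUCTION

Logics of programs build statements from programs and programs from statements. A modality turns a program into a statement about its input states. A test turns a statement into a program that blocks when the statement is false. When both constructions are available, they can be iterated: a loop may, in each round, test whether another loop succeeds. It is natural to ask whether this nesting adds expressive power or only convenience.

First-order dynamic logic (DL) comes in two corresponding versions [Harel 1979; Harel et al. 2000]. With *poor tests*, only quantifier-free formulas may be tested. With *rich tests*, every formula of the logic may be tested. The comparison of test mechanisms goes back to [Harel 1979], and for regular programs it has, to our knowledge, remained open. Two neighbouring cases are understood. In propositional dynamic logic (PDL), tests cannot be eliminated [Berman and Paterson 1981], and their nesting yields a strict hierarchy (cf. [Harel et al. 2000]). But those arguments do not survive the addition of quantifiers, which can name the intermediate states of a computation. For recursively enumerable programs, rich tests give the power of a constructive infinitary logic [Meyer and Parikh 1981]. But there a single program may contain infinitely many different tests.

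The same question arises for transitive closure logic, FO(TC). On ordered finite structures, one closure operator suffices [Immerman 1987; 1988]. Without an order, there are strict hierarchies for the arity of closures [Grohe 1996] and for their interleaving with universal quantifiers or negation [Grädel 1992; Grädel and McColm 1996]. The latter count first-order operations as well. A formula with only two nested closures may lie at a high level because of the quantifiers between them. We ask what happens when only the closures are counted.

We answer both questions. More precisely, our main results are the following.

—We show that, for every $k\ge1$, tests nested $k$ deep are more expressive in DL than tests nested $k-1$ deep. In particular, poor tests are weaker than first-order tests, and these are weaker than rich tests (Theorem 3.5, Corollary 3.6).

—We show that $k$ nested closures are more expressive in FO(TC) than $k-1$ nested closures of any arity. Deterministic closures of arity one suffice for the separation (Theorem 5.3, Corollary 5.4).

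—We show that the test hierarchy remains strict in the presence of random assignment (Corollary 5.5).

—We show that star height is unbounded for binary relations, even when complement, intersection and converse are allowed (Corollary 5.6). For languages of words, by contrast, star height three suffices in the presence of complement [OpenAI 2026].

All separations hold on finite structures, hence also on arbitrary ones.

The two main proofs share one idea. A loop reads a sequence of bits, and each bit is the answer to a test of the previous level. The bits are stored so that a first-order quantifier can reach them, but a shallower program cannot read enough of them. For DL we implement this by random restrictions, following the circuit lower bounds of [Ajtai 1983; Furst et al. 1984; Sipser 1983; Håstad 1986]. For FO(TC) we use existential pebble games [Kolaitis and Vardi 1995] and composition in the style of [Feferman and Vaught 1959]. Structures with many interchangeable copies of a substructure have been used for related separations in [Kolaitis 1991; Grädel and McColm 1996].

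The text is organized as follows. Section 2 introduces the logics. Section 3 proves the test hierarchy for DL. Section 4 embeds closures and random assignments into an infinitary hierarchy and develops its games. Section 5 separates the levels of that hierarchy and derives the remaining results. Section 6 concludes.

## 2. TESTS AND CLOSURES

In this section we fix the logics and their measures of nesting. Equality is always available. A *state* of a structure is a valuation of the variables. Two formulas are *finitely equivalent* if they agree in all states of all finite structures.

### 2.1 Dynamic Logic

An *instruction* is an assignment $x:=\tau$, where $\tau$ is a term, or a test $\theta?$, where $\theta$ is a formula. An assignment updates the state. A test leaves the state unchanged if $\theta$ holds, and blocks otherwise.

A *program* is any set of finite sequences over a finite set of instructions. It leads from one state to another if one of its sequences does. A program is *regular* if this set is a regular language. Conditionals and while-loops are regular programs in the usual way.

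*Formulas* are built from atomic formulas by $\neg$, $\vee$, $\exists x$ and $\langle\alpha\rangle$, where $\alpha$ is a program. The formula $\langle\alpha\rangle\theta$ holds in a state if $\alpha$ leads from it to a state in which $\theta$ holds. The other connectives and $[\alpha]\theta=\neg\langle\alpha\rangle\neg\theta$ are abbreviations. The tests of a formula, and their subformulas, count among its subformulas.

*Definition* 2.1. Let $\mathsf{DL}_{-1}$ be the set of quantifier-free first-order formulas. For $k\ge0$, let $\mathsf{DL}_k$ be the set of formulas all of whose tests belong to $\mathsf{DL}_{k-1}$. The sets $\mathsf{DL}^?_k$ are defined in the same way, but with *random assignments* $x:=\,?$ as additional instructions. These give $x$ an arbitrary value.

When programs are restricted to regular ones, $\mathsf{DL}_0$ is poor-test DL and $\bigcup_k\mathsf{DL}_k$ is rich-test DL. Our separating formulas use only regular programs, whereas our lower bounds hold for all programs.

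EXAMPLE 2.2. *Quantifiers can sometimes remove a test from a loop. Let $y$ be a new variable, and let $x$ be the only free variable of $\theta$ and $\chi$. Then $\langle(\theta?\,;x:=f(x))^*\rangle\chi$ is equivalent to*

$$\exists y\,\big(\langle(x:=f(x))^*\rangle(x=y\wedge\chi)\ \wedge\ [(x\ne y?\,;x:=f(x))^*](x\ne y\to\theta)\big).$$

*The quantifier names the last state, and the box inspects the earlier ones. A separating loop must therefore use the outcomes of its tests in a less simple way.* □

### 2.2 Transitive Closure Logic

FO(TC) extends first-order logic by formulas $[\mathrm{TC}_{\bar x,\bar y}\,\theta](\bar u,\bar v)$. Such a formula says that $(\bar u,\bar v)$ lies in the reflexive transitive closure of the relation that $\theta$ defines between $\bar x$ and $\bar y$. The four tuples have the same length, the *arity*, and $\theta$ may have further free variables. The *deterministic closure* of $\theta$ is the closure of

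$$\theta(\bar x,\bar y)\wedge\forall\bar z\,(\theta(\bar x,\bar z)\to\bar z=\bar y).$$

The *closure depth* of a formula is the largest number of closure operators nested in it.

Terms of relation algebra with transitive closure [Ng and Tarski 1977] are built from relation symbols and the identity $1$ by the Boolean operations, composition, converse and star. Unary predicates are read as subsets of $1$. The *star height* of a term is the largest number of stars nested in it. The obvious translation sends a term of star height $h$ to a formula of closure depth $h$.

## 3. THE TEST HIERARCHY

In this section we separate $\mathsf{DL}_k$ from $\mathsf{DL}_{k-1}$. The signature consists of a unary function $f$, a binary relation $R$ and a unary predicate $P$.

### 3.1 The Separating Formulas

Let $\varphi_0=P(x)$. Given $\varphi_j$, let $\psi_j=\exists x\,(R(u,x)\wedge\varphi_j)$ and $\varphi_{j+1}=\langle\alpha_j\rangle\, v\ne x$, where $\alpha_j$ is the program

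$$\begin{aligned}
&u:=x\,;\ v:=x\,;\\
&\textsf{while } u\ne f(u)\textsf{ do}\\
&\qquad\textsf{if }\psi_j\textsf{ then }(\textsf{if } v=x\textsf{ then } v:=f(x)\textsf{ else } v:=x)\,;\\
&\qquad u:=f(u).
\end{aligned}$$

The truth of $\varphi_j$ depends only on $x$. By induction, $\varphi_j\in\mathsf{DL}_j$, and the tests of $\varphi_1$ are first-order.

For numbers $n\ge3$ and $W\ge1$ we define *$j$-trees* as follows.

—A $0$-tree is a single element, called a *leaf*, which is fixed by $f$.

—A $(j+1)$-tree has a *spine* $s_1,\dots,s_{n+1}$ with $f(s_i)=s_{i+1}$ for $i\le n$ and $f(s_{n+1})=s_{n+1}$. Its root is $s_1$. The elements $s_1,\dots,s_n$ are its *cells*. Each cell has $W$ successors under $R$. These are the roots of pairwise disjoint $j$-trees.

The predicate $P$ may hold only at leaves. We regard its value at each leaf as a Boolean variable, called an *input*.

The *value* of a leaf is its input. The value of a cell is the disjunction of the values of its $W$ trees. The value of a $(j+1)$-tree is the parity of the values of its cells. The program $\alpha_j$ walks along a spine and records this parity in $v$. Hence $\varphi_j$ holds at the root of a $j$-tree, also inside a larger tree, iff that tree has value $1$.

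### 3.2 Restrictions

A *restriction* fixes some inputs and leaves the others *free*. A *$p$-random* restriction treats the inputs independently. It leaves each one free with probability $p$ and otherwise fixes it to $0$ or $1$ with equal probability. A *$w$-DNF* is a disjunction of conjunctions of at most $w$ literals. We use the switching lemma in the following form [Håstad 1986] (cf. [O'Donnell 2014], Section 4.4).

LEMMA 3.1. *Under a $p$-random restriction, the probability that a given $w$-DNF has no decision tree of depth less than $t$ is at most $(5pw)^t$.*

For the remainder of this section, fix $k\ge1$ and $\Phi\in\mathsf{DL}_{k-1}$. Let the variables of $\Phi$, together with $x$, be $x_1,\dots,x_m$. Let $d$ be the number of occurrences of subformulas in $\Phi$. Put

$$D=k(m+3),\qquad t=2d(Dm+1),\qquad W=n^{m+1}.$$

We work in the $k$-tree for $n$ and $W$, where $n$ is large; all of $k,m,d,D,t$ are independent of $n$. This tree has at most $(3nW)^k\le n^D$ elements, and hence at most $n^{Dm}$ states.

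For a subformula $\theta$ of $\Phi$ and a state $\bar a$, we write $[\theta,\bar a]$ for the truth value of $\theta$ in $\bar a$, viewed as a function of the inputs. Similarly, $[\alpha,\bar a,\bar b]$ is the truth value of "$\alpha$ leads from $\bar a$ to $\bar b$". Let $\Sigma_j$ be the set of subformulas of $\Phi$ that lie in $\mathsf{DL}_j$.

A Boolean function is *shallow* if it has a decision tree of depth at most $t$. A shallow function is a $t$-DNF and depends on at most $2^t$ inputs. Its negation and its restrictions are shallow as well.

*Definition* 3.2. A restriction is *$j$-good* if the following conditions hold under it.

(i) Every $j$-tree contains exactly one free input, and its value is that input or its negation.

(ii) $[\theta,\bar a]$ is shallow for all $\theta\in\Sigma_{j-1}$ and all states $\bar a$.

The empty restriction is $0$-good, since a quantifier-free subformula contains at most $d\le t$ atoms.

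### 3.3 Removing One Level of Tests

We pass from $j$ to $j+1$ in two steps. The first uses the disjunctions at the cells to simplify programs. The second uses the parities along the spines to simplify quantifiers.

LEMMA 3.3. *Let $j<k$ and let $n$ be large. Every $j$-good restriction has an extension under which the following conditions hold.*

(i) *Below every cell of a $(j+1)$-tree there is exactly one free input, and the value of the cell is that input or its negation.*

(ii) *$[\alpha,\bar a,\bar b]$ is shallow for all states $\bar a,\bar b$ and all programs $\alpha$ in $\Phi$ whose tests lie in $\Sigma_{j-1}$.*

PROOF. For every cell of a $(j+1)$-tree, choose one of its $W$ trees, uniformly and independently. In each of the other trees, fix the free input so that the tree has value $0$. This ensures (i). Any $t$ given free inputs all remain free with probability at most $W^{-t}$.

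For (ii), fix $\alpha$ and $\bar a$. Assignments only produce elements that are obtained from $\bar a$ by applying $f$, and there are at most $m(n+1)$ of these. Thus every run from $\bar a$ stays within a set of at most $(2mn)^m$ states, and this set does not depend on the inputs.

The final states of $\alpha$ are determined by the outcomes of its tests in these states. There are at most $d$ tests. Under the $j$-good restriction, each outcome depends on at most $2^t$ inputs. So there is a set $Y$ of free inputs that determines $[\alpha,\bar a,\bar b]$ for all $\bar b$, with

$$|Y|\le Cn^m,\qquad C=d\,2^t(2m)^m.$$

The probability that at least $t$ inputs in $Y$ remain free is at most $(|Y|/W)^t\le(C/n)^t$. There are at most $dn^{Dm}$ pairs $(\alpha,\bar a)$, and $t>Dm$. Hence, for large $n$, some choice leaves fewer than $t$ inputs free in each of the sets $Y$. This choice satisfies (ii). □

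LEMMA 3.4. *Let $j<k$ and let $n$ be large. Every restriction that satisfies the two conditions of Lemma 3.3 has an extension under which the following conditions hold.*

(i) *Every $(j+1)$-tree contains more than $t$ free inputs, and its value is their parity or the negation of their parity.*

(ii) *$[\theta,\bar a]$ is shallow for all $\theta\in\Sigma_j$ and all states $\bar a$.*

PROOF. Apply $d$ independent $p$-random restrictions in succession, where $p=n^{-1/(2d)}$. We show that both conditions hold with probability tending to $1$.

(i) Initially, the value of a $(j+1)$-tree is the parity of $n$ free inputs or its negation. Each of these inputs remains free with probability $n^{-1/2}$, independently of the others. By the Chernoff bound, the probability that at most $t$ of them remain free is at most $e^{-\sqrt n/8}$ for large $n$. There are at most $n^D$ trees.

(ii) Define the *height* of a formula as the nesting depth of $\neg$, $\vee$, $\exists$ and $\langle\alpha\rangle$, without descending into tests. It is at most $d$ for the formulas in $\Sigma_j$. We show that after $h$ rounds the claim holds for the formulas in $\Sigma_j$ of height at most $h$.

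An atomic formula depends on at most one input in each state. So let $\theta\in\Sigma_j$ have height $h+1$, and suppose that the claim holds after round $h$. If $\theta$ is a negation, then $[\theta,\bar a]$ is already shallow. If it is a disjunction or an existential formula, then $[\theta,\bar a]$ is a disjunction of shallow functions, hence a $t$-DNF. If $\theta=\langle\alpha\rangle\chi$, then the tests of $\alpha$ lie in $\Sigma_{j-1}$ and

$$[\theta,\bar a]=\bigvee_{\bar b}\big([\alpha,\bar a,\bar b]\wedge[\chi,\bar b]\big).$$

By Lemma 3.3 (ii), this is a $2t$-DNF.

By Lemma 3.1, the probability that one of these functions is not shallow after round $h+1$ is at most

$$d\,n^{Dm}(10pt)^t=d\,(10t)^t\,n^{-1}.$$

The sum over the $d$ rounds tends to $0$. □

### 3.4 Strictness

THEOREM 3.5. *For $k\ge1$, the formula $\varphi_k\in\mathsf{DL}_k$ is not finitely equivalent to any formula in $\mathsf{DL}_{k-1}$.*

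PROOF. Let $\Phi\in\mathsf{DL}_{k-1}$ and let $n$ be large. Given a $j$-good restriction with $j<k-1$, apply Lemma 3.3 and Lemma 3.4. Then fix all but one of the free inputs in each $(j+1)$-tree. The result is $(j+1)$-good. Starting from the empty restriction, we thus obtain a $(k-1)$-good one.

Apply the two lemmas once more. Let $\bar a$ be the state that sends all variables to the root of the $k$-tree. Since $\Phi\in\Sigma_{k-1}$, the function $[\Phi,\bar a]$ is now shallow. But the truth value of $\varphi_k$ in $\bar a$ is, up to negation, the parity of more than $t$ free inputs. Such a function has no decision tree of depth $t$. So the two formulas differ for some choice of inputs. □

COROLLARY 3.6. *Poor-test DL is strictly less expressive than DL with first-order tests, which is strictly less expressive than rich-test DL. This holds for deterministic while-programs, for regular programs, and for context-free or recursively enumerable programs over finitely many instructions.*

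PROOF. The formula $\varphi_1$ has first-order tests and no equivalent in $\mathsf{DL}_0$. The formula $\varphi_2$ has no equivalent in $\mathsf{DL}_1$, which contains all formulas with first-order tests. Both formulas use only deterministic while-programs. □

## 4. AN INFINITARY HIERARCHY

Lemma 3.3 relies on a program visiting few states. This fails for random assignments and for closure operators, which can move to any element. In this section we prepare a different argument. From now on, the signature consists of two binary relations $S$ and $R$ and a unary predicate $P$.

### 4.1 The Levels

*Definition* 4.1. Let $r\ge1$. The following sets of formulas use only the variables $x_1,\dots,x_r$.

(i) $\mathsf L^r_0$ consists of the quantifier-free first-order formulas.

(ii) $\mathsf E^r_k$ is the closure of $\mathsf L^r_k$ under finite conjunctions, arbitrary disjunctions and existential quantification.

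(iii) $\mathsf L^r_{k+1}$ consists of the formulas built from $\mathsf E^r_k$ by finite Boolean operations and at most $r$ nested quantifiers.

We put $\mathsf L_k=\bigcup_r\mathsf L^r_k$ and $\mathsf E_k=\bigcup_r\mathsf E^r_k$.

These sets grow with $r$ and with $k$. For $k\ge1$, the set $\mathsf L_k$ is closed under all first-order operations.

LEMMA 4.2. *Let $k\ge1$. Each of the following formulas is equivalent to one in $\mathsf L_k$:*

(i) *every formula of* FO(TC) *of closure depth less than $k$;*

(ii) *every formula in $\mathsf{DL}^?_{k-1}$.*

PROOF. Both parts are by induction on $k$ and on the formula. First-order operations need no attention.

(i) Consider $[\mathrm{TC}_{\bar x,\bar y}\,\theta](\bar u,\bar v)$ of closure depth less than $k$. Then $k\ge2$, and we may assume that $\theta\in\mathsf L_{k-1}$ and that $\bar x,\bar y$ are disjoint from $\bar u,\bar v$. Let $\gamma_0$ be $\bar x=\bar v$, and let

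$$\gamma_{i+1}=\exists\bar y\,\big(\theta\wedge\exists\bar x\,(\bar x=\bar y\wedge\gamma_i)\big).$$

The closure is expressed by $\exists\bar x\,(\bar x=\bar u\wedge\bigvee_i\gamma_i)$, which lies in $\mathsf E_{k-1}\subseteq\mathsf L_k$.

(ii) Consider $\langle\alpha\rangle\chi$. We may assume that $\chi$ lies in $\mathsf L_k$ and that the finitely many tests of $\alpha$ lie in $\mathsf L_{k-1}$. Let $\bar x$ list all variables involved, and let $\bar y$ be a list of new variables of the same length. Terms are variables in our signature, and assignments $x:=x$ can be dropped. For each sequence $w$ of instructions we define $\beta_w$ by

$$\begin{aligned}
\beta_\varepsilon&=(\bar x=\bar y), & \beta_{\theta?;w}&=\theta\wedge\beta_w,\\
\beta_{x:=z;w}&=\exists x\,(x=z\wedge\beta_w), & \beta_{x:=?;w}&=\exists x\,\beta_w.
\end{aligned}$$

Then $\beta=\bigvee_{w\in\alpha}\beta_w$ lies in $\mathsf E_{k-1}$ and says that $\alpha$ leads from $\bar x$ to $\bar y$. So $\langle\alpha\rangle\chi$ is equivalent to $\exists\bar y\,(\beta\wedge\exists\bar x\,(\bar x=\bar y\wedge\chi))$, which lies in $\mathsf L_k$. □

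### 4.2 Simulations

Fix $r$. From now on, every structure has a distinguished element, its *root*. A *position* is a pair $(\mathfrak A,\bar a)$, where $\bar a$ is an $r$-tuple in $\mathfrak A$. A *move* replaces one entry of the tuple by an arbitrary element. An *answer* to it is a move in another position that replaces the entry with the same index. We write $\mathfrak A^\circ$ for the position in which all entries are the root.

*Definition* 4.3. We define the following relations between positions.

(i) $(\mathfrak A,\bar a)\equiv_0(\mathfrak B,\bar b)$ if sending the root to the root and $\bar a$ to $\bar b$ is a partial isomorphism.

(ii) $\preceq_k$ is the greatest relation contained in $\equiv_k$ such that, for related positions, every move on the left has an answer on the right that leads to related positions.

(iii) $\sim_{k,0}$ is the intersection of $\preceq_k$ with its converse.

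(iv) Two positions are related by $\sim_{k,h+1}$ if they are related by $\sim_{k,h}$ and every move on either side has an answer that leads to positions related by $\sim_{k,h}$.

(v) $\equiv_{k+1}$ is $\sim_{k,r}$.

All these relations are contained in $\equiv_0$. They relate isomorphic positions and are invariant under isomorphisms. All but $\preceq_k$ are symmetric.

LEMMA 4.4. *Positions related by $\equiv_k$ satisfy the same formulas of $\mathsf L^r_k$.*

PROOF. This is clear for $k=0$. Suppose that it holds for $k$. By induction on formulas, $\preceq_k$ then transfers the truth of formulas in $\mathsf E^r_k$ from left to right. Hence $\sim_{k,0}$ preserves these formulas in both directions. By induction on $h$, the relation $\sim_{k,h}$ preserves all formulas built from them by Boolean operations and at most $h$ nested quantifiers. Now take $h=r$. □

### 4.3 Composition

A *frame* is a structure $F$ together with a set of *holes*, each of which is *anchored* at an element of $F$. A *filling* of $F$ assigns a structure $\mathfrak A_\eta$ to every hole $\eta$. We identify it with the disjoint union of $F$ and all $\mathfrak A_\eta$, extended by an $R$-edge from the anchor of each $\eta$ to the root of $\mathfrak A_\eta$. The root of a filling is that of $F$.

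The *projection* of a position to $\eta$ is the position in $\mathfrak A_\eta$ obtained by replacing all entries outside $\mathfrak A_\eta$ by its root. Positions in two fillings of $F$ are *aligned* if any two corresponding entries either are the same element of $F$ or lie in the same hole.

LEMMA 4.5. *Let $\Theta$ be one of the relations of Definition 4.3. If two positions are aligned and their projections to every hole are related by $\Theta$, then the positions are related by $\Theta$.*

PROOF. We follow the order of the definition. For $\equiv_0$, every atomic fact about the entries is determined by the frame and the projections. In particular, a projection records whether an entry in its hole is the root.

The other cases use a common way of answering moves. A move to an element of $F$ is answered by the same element. A move into a hole $\eta$ is answered as prescribed for the projections to $\eta$. If the entry leaves another hole $\eta'$, then the projection to $\eta'$ undergoes a move to the root. The prescribed answer to that move is the root, since all our relations are contained in $\equiv_0$. Thus the positions stay aligned, and each pair of projections either is unchanged or undergoes one move and its prescribed answer.

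Suppose that the lemma holds for $\equiv_k$. The aligned pairs whose projections are related by $\preceq_k$ then form a subrelation of $\equiv_k$. By the above, this subrelation can answer all moves on the left. So it is contained in $\preceq_k$. The case of $\sim_{k,0}$ follows by applying this in both directions.

The case of $\sim_{k,h+1}$ follows from that of $\sim_{k,h}$ by the same answers, using ${\sim_{k,h+1}}\subseteq{\sim_{k,h}}$ for the unchanged projections. This includes the case of $\equiv_{k+1}$. □

## 5. THE CLOSURE HIERARCHY

In this section we separate the levels $\mathsf L_k$. The separating property is reachability in a graph whose edges are hidden from existential formulas.

### 5.1 The Separating Formulas

We define, renaming bound variables as needed,

$$\begin{aligned}
\omega_0(x)&=\exists y\,(S(x,y)\wedge P(y)),\\
\mathit{on}_k(z)&=\exists u\,\big(R(z,u)\wedge\forall v\,(R(u,v)\to\omega_k(v))\big),\\
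\mathit{step}_k(x,y)&=\exists z\,\big(S(x,z)\wedge\mathit{on}_k(z)\wedge S(z,y)\big),\\
\omega_{k+1}(x)&=\exists w\,\big(P(w)\wedge[\mathrm{TC}_{x',y}\,\mathit{step}_k(x',y)](x,w)\big).
\end{aligned}$$

The formula $\omega_k$ has closure depth $k$. It only follows edges forwards. Hence its truth value at the root of a structure does not change when that structure is placed in a hole.

Let $V$ be a finite set with two distinct elements $s$ and $e$. The frame $F$ over $V$ has root $s$ and consists of the following parts.

—The elements of $V$ are its *vertices*. The predicate $P$ holds only at $e$.

—For all $u,v\in V$ there is a *slot* $(u,v)$, with $S$-edges from $u$ to the slot and from the slot to $v$.

—Every slot has $r+1$ successors under $R$, its *groups*, numbered $0,\dots,r$.

—At every group, $2r$ holes are anchored, numbered $1,\dots,2r$.

A *symmetry* is an automorphism of $F$, together with a permutation of the holes that respects anchors. In particular, a symmetry fixes $s$ and $e$. Every permutation of $V$ that fixes $s$ and $e$ induces a symmetry. So does the exchange of two groups of one slot, or of two holes of one group.

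Now let $\mathfrak A$ and $\mathfrak B$ be two structures, and let $G$ be a directed graph on $V$. We define a filling $\mathfrak M(G)$ of $F$. Group $0$ of the slot $(u,v)$ is *pure* if $(u,v)$ is an edge of $G$. All other groups are *mixed*. All holes of a pure group are filled with $\mathfrak A$. In a mixed group, the first $r$ holes are filled with $\mathfrak A$ and the others with $\mathfrak B$.

Suppose that $\omega_k$ holds at the root of $\mathfrak A$, but not at that of $\mathfrak B$. Then $\mathit{on}_k$ holds at a slot iff the slot has a pure group. So the $\mathit{step}_k$-successors of a vertex are its successors in $G$, and

$$\omega_{k+1}\text{ holds at the root of }\mathfrak M(G)\iff e\text{ is reachable from }s\text{ in }G.\tag{1}$$

### 5.2 Hiding the Edges

Let $G$ and $H$ be graphs on $V$, and let $\bar a$ and $\bar b$ be $r$-tuples in $\mathfrak M(G)$ and $\mathfrak M(H)$. A symmetry $\pi$ *matches* $\bar a$ with $\bar b$ if one of the following conditions holds for each index $i$.

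—$a_i\in F$ and $b_i=\pi(a_i)$.

—$a_i$ lies in a hole $\eta$, the holes $\eta$ of $\mathfrak M(G)$ and $\pi(\eta)$ of $\mathfrak M(H)$ are filled with the same structure, and $b_i$ is the copy of $a_i$ in $\pi(\eta)$.

An element *occupies* a hole if it lies in that hole. It occupies a group if it is that group or lies in one of its holes.

LEMMA 5.1. *Let $\mathfrak A^\circ\equiv_k\mathfrak B^\circ$. Suppose that a symmetry $\pi$ matches $\bar a$ with $\bar b$ and sends every mixed group occupied by an entry of $\bar a$ to a mixed group. Then $(\mathfrak M(G),\bar a)\preceq_k(\mathfrak M(H),\bar b)$.*

PROOF. Let $Z$ be the set of pairs of positions for which such a symmetry exists. We show that $Z$ has the two properties in the definition of $\preceq_k$.

First, $Z$ is contained in $\equiv_k$. Transporting $\mathfrak M(G)$ along $\pi$ makes the two positions aligned. At an occupied hole, their projections are identical. At every other hole, each projection is $\mathfrak A^\circ$ or $\mathfrak B^\circ$. So Lemma 4.5 applies.

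Second, consider a move that replaces $a_i$ by $c$. Call a group or hole *busy* if it is occupied by one of the other $r-1$ entries of the tuple on its side. Since $\pi$ matches the tuples, it sends the busy groups and holes on the left precisely to those on the right. We will modify $\pi$ only by exchanging groups or holes that are not busy. This preserves the hypothesis for the other entries.

If $c$ is a vertex or a slot, we answer by $\pi(c)$. Otherwise, $c$ occupies a group $\gamma$. The slot of $\pi(\gamma)$ has at least $r$ mixed groups, one of which is not busy. If $\gamma$ is not busy, we modify $\pi$ so that it sends $\gamma$ to that group. Whether or not $\gamma$ is busy, we now have that

$$\gamma\text{ is pure or }\pi(\gamma)\text{ is mixed.}\tag{2}$$

If $c=\gamma$, we answer by $\pi(\gamma)$. Otherwise, $c$ lies in a hole $\eta$ of $\gamma$. If $\eta$ is busy, then $\eta$ and $\pi(\eta)$ are already filled with the same structure. If it is not, then by (2) at least $r$ holes of $\pi(\gamma)$ are filled with the same structure as $\eta$. One of them is not busy, and we modify $\pi$ so that it sends $\eta$ to that hole. In both cases we answer by the copy of $c$ in $\pi(\eta)$. The resulting pair belongs to $Z$. □

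Lemma 5.1 assumes nothing about the edges of $G$ and $H$. An existential formula can enter any number of slots, but it cannot tell whether an unoccupied group is pure. Only the first-order quantifiers above it can do so.

LEMMA 5.2. *Let $\mathfrak A^\circ\equiv_k\mathfrak B^\circ$. If $(G,s,e)$ and $(H,s,e)$ satisfy the same first-order sentences of quantifier rank $2r$, then $\mathfrak M(G)^\circ\equiv_{k+1}\mathfrak M(H)^\circ$.*

PROOF. The *support* of a vertex is that vertex. The support of the slot $(u,v)$, and of every element that occupies one of its groups, is $\{u,v\}$.

Let $\iota$ be a partial isomorphism from $G$ to $H$ that fixes $s$ and $e$. If it is defined on $u$ and $v$, then the slots $(u,v)$ in $\mathfrak M(G)$ and $(\iota u,\iota v)$ in $\mathfrak M(H)$ have identically filled groups. So $\iota$ extends to all elements whose support lies in its domain, by renaming vertices and keeping the numbers of groups and holes.

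We claim the following, by induction on $h$. Suppose that Duplicator can win $2h$ further rounds of the Ehrenfeucht–Fraïssé game on $G$ and $H$ from $\iota$, and that $\iota$ is defined on the supports of the entries of $\bar a$. Then

$$(\mathfrak M(G),\bar a)\sim_{k,h}(\mathfrak M(H),\iota\bar a).$$

For $h=0$, extend $\iota$ to a permutation of $V$. The induced symmetry matches $\bar a$ with $\iota\bar a$, and it preserves the kind, pure or mixed, of every occupied group. Lemma 5.1 applies to it and to its inverse.

For $h+1$, the positions are related by $\sim_{k,h}$ by the induction hypothesis. Given a move on either side, play the at most two vertices of its support in the game on the graphs. Answer by the corresponding element under the extended partial isomorphism, and apply the induction hypothesis again.

The lemma is the case $h=r$, with $\iota$ defined on $s$ and $e$ only. □

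### 5.3 Strictness and Its Consequences

THEOREM 5.3. *For $k\ge0$, the formula $\omega_k$ is not finitely equivalent to any formula in $\mathsf L_k$.*

PROOF. Fix $r$. By Lemma 4.4, it suffices to construct finite structures with $\mathfrak A_k^\circ\equiv_k\mathfrak B_k^\circ$ such that $\omega_k$ holds at the root of $\mathfrak A_k$, but not at that of $\mathfrak B_k$.

Both $\mathfrak A_0$ and $\mathfrak B_0$ consist of a root and one $S$-successor. The predicate $P$ holds at this successor in $\mathfrak A_0$, and nowhere else.

For the induction step, let $|V|=2\ell$. Let $G$ be a directed cycle of length $2\ell$ on which $s$ and $e$ have distance $\ell$. Let $H$ consist of two directed cycles of length $\ell$, one through $s$ and one through $e$. For every fixed radius and all large $\ell$, each isomorphism type of neighbourhoods, with $s$ and $e$ marked, occurs equally often in both graphs. By Hanf's theorem [Fagin et al. 1995], they therefore satisfy the same sentences of quantifier rank $2r$ when $\ell$ is large.

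Let $\mathfrak A_{k+1}=\mathfrak M(G)$ and $\mathfrak B_{k+1}=\mathfrak M(H)$, both built from $\mathfrak A_k$ and $\mathfrak B_k$. Their root positions are related by $\equiv_{k+1}$, by Lemma 5.2. By (1), the formula $\omega_{k+1}$ holds at the root of the first and fails at the root of the second. □

COROLLARY 5.4. *For $k\ge1$, there is a formula with $k$ nested deterministic closures of arity one that is not finitely equivalent to any formula of* FO(TC) *of closure depth less than $k$.*

PROOF. Replace all closures in $\omega_k$ by deterministic ones. Every vertex of $G$ and $H$ has exactly one successor. By induction on $k$, the new formula therefore still distinguishes $\mathfrak A_k$ from $\mathfrak B_k$, for every $r$. Now apply Lemma 4.2 (i) and Lemma 4.4. □

COROLLARY 5.5. *For $k\ge1$, some formula in $\mathsf{DL}^?_k$ with regular programs is not finitely equivalent to any formula in $\mathsf{DL}^?_{k-1}$.*

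PROOF. The formula $\omega_0$ lies in $\mathsf{DL}^?_0$, and $\omega_{j+1}(x)$ is equivalent to

$$\big\langle\big(z:=\,?\,;\ S(x,z)?\,;\ \mathit{on}_j(z)?\,;\ x:=\,?\,;\ S(z,x)?\big)^*\big\rangle P(x).$$

Hence $\omega_k$ is expressible in $\mathsf{DL}^?_k$. Now apply Lemma 4.2 (ii) and Theorem 5.3. □

Finally, we turn to star height. For a relation $a$, let $\delta(a)$ be its domain, regarded as a subset of the identity, as in Kleene algebra with domain [Desharnais et al. 2006]. For $p\subseteq1$, let $p'$ be its complement within the identity. Both operations are definable in relation algebra without star. In this notation, the PDL formula $\langle a\rangle p$ is $\delta(ap)$.

COROLLARY 5.6. *For $k\ge1$, there is a term of star height $k$, built with composition, star, domain and test complement only, that is not equivalent over finite structures to any term of relation algebra with transitive closure of star height less than $k$.*

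PROOF. Let

$$\tau_0=\delta(SP),\qquad
\tau_{k+1}=\delta\Big(\big(S\,\delta(R\,\delta(R\,\tau_k')')\,S\big)^*P\Big).$$

Then $\tau_k$ has star height $k$ and denotes the set of pairs $(x,x)$ such that $\omega_k(x)$ holds. An equivalent term of smaller star height would define $\omega_k$ with closure depth less than $k$. This contradicts Lemma 4.2 (i) and Theorem 5.3. □

In particular, the star-height hierarchies of PDL and of relational Kleene algebra with domain are strict, where stars inside tests are counted. Neither hierarchy collapses when first-order quantifiers are added.

## 6. CONCLUSION AND FURTHER WORK

We have shown that nested tests cannot be eliminated from first-order dynamic logic, with or without random assignment, and that nested closures cannot be eliminated from FO(TC) or from relation algebra. In each case every level of nesting contributes, and the lower bounds are independent of the control flow and of the number of variables.

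Two questions are not covered by our arguments. First, the structures in Section 5 have large degree. It would be interesting to know whether the closure hierarchy remains strict on structures of bounded degree. Second, the terms in Corollary 5.6 contain tests. One may ask whether the relations defined by ordinary regular expressions already have unbounded star height in relation algebra. Closures of higher arity can store the state of an automaton, so a lower bound for this problem would have to exploit the restriction to binary relations.
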